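# Helicity, Quandle Homology, and Triple Points of Twist-Spun Knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded quandle 3-cocycles are constructed from the helicity of closed 2-forms on orbifolds branched along a knot $K$. They show that, for $n\ge 7$, every diagram of the $n$-twist spin of $K$ has at least $\delta\, n\,\Delta(K)$ triple points, where $\Delta(K)$ is the triangulation complexity of $K$ and $\delta>0$ is universal. The estimate is sharp up to a constant factor for two-bridge knots. As an application, the complexity of a knot dominated by a classical knot $J$ is bounded linearly in the crossing number of $J$.

## 1 Introduction

Quandle homology was introduced in [CJKLS] as a source of invariants of knots and knotted surfaces. Carter, Kamada and Saito [CKS] showed that its 3-cycles are represented by colored diagrams, with one term for each triple point. A cocycle can therefore bound the *triple point number* $t(F)$, the least number of triple points in a diagram of a surface-knot $F$. This invariant is unbounded [Ka]. Cocycles of small finite quandles have determined it for a few twist-spun knots, where its value is 4, 6 or 8 [SS1, SS2, Sa2, In]. I know of no published lower bound that reflects the complexity of an arbitrary knot being spun.

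This paper gives such a bound. Let $\tau^nK$ be the $n$-twist spin of $K$, let $c(K)$ be the crossing number, and let $\Delta(K)$ be the least number of tetrahedra in a triangulation of $(S^3,K)$. The main result is that there is a constant $\delta>0$ with
$$\delta\, n\,\Delta(K)\ \le\ t(\tau^nK)\ \le\ 2n\,c(K)$$
for every nontrivial knot $K$ and every $n\ge7$. The upper bound comes from the standard diagram [Sa1]. It follows that $t(\tau^nK)$ is comparable to $n\,c(K)$ for two-bridge knots, and that $t(\tau^nK)/n$ tends to infinity with $K$, uniformly in $n\geq 7$. A further consequence is a linear form, for meridian-preserving maps of nonzero degree, of the finiteness theorem of Agol and Liu [AL].

Volume cannot give these results, since it stays bounded under Dehn filling. The missing information is supplied by the helicity $\int\varphi\wedge d\varphi$. The group cocycle of helicity has an unbounded term, and the main observation is that this term cancels at every triple point.

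Several ingredients come from earlier work. The passage from quandle chains to simplices is due to Inoue and Kabaya [IK]. The norm on quandle homology appears in [CS2], and bounded quandle cohomology in [Ke]. Bounded cocycles from 2-forms go back to [BG], and bounded primitives of their cup products were studied in [Ma]. Projection to the vertices of a tree is Gromov's device; see [B+]. Helicity is related to linking and crossing numbers in [Ar, FH], and on Seifert pieces it is essentially the volume of [BrG].

Section 2 fixes the definitions. In Section 3, colored diagrams are used to represent the class of a Seifert solid. The helicity cocycles are constructed in Section 4 and compared with triangulations in Section 5. The applications are in Section 6.

## 2 Definitions

We write $A\lesssim B$ if $A\le CB$ for a universal constant $C$.

**2.1 Definition.** A *quandle* is a set $X$ with an operation $*$ such that $x*x=x$, each map $x\mapsto x*y$ is bijective, and $(x*y)*z=(x*z)*(y*z)$. Its chain complex is generated by tuples of elements, modulo those with two equal consecutive entries, and
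$$\partial(x_1,\dots,x_k)=\sum_{i=2}^k(-1)^i\big[(x_1,\dots,\widehat{x_i},\dots,x_k)-(x_1*x_i,\dots,x_{i-1}*x_i,x_{i+1},\dots,x_k)\big].$$

Let a diagram of an oriented surface-knot $F$ be colored by $X$. A triple point has a sign $\epsilon$ and a triple $(x,y,z)$. These are the colors of the bottom, middle and top sheets facing the octant from which all normals point away. The sum $\sum\epsilon\,(x,y,z)$ is a cycle, and its homology class is preserved by Roseman moves [CJKLS, CKS]. So every real 3-cocycle $\theta$ satisfies
$$\Big|\sum\epsilon\,\theta(x,y,z)\Big|\le t(F)\,\sup|\theta|. \tag{1}$$

**2.2 Definition.** Let $K$ be a nontrivial knot with group $G(K)$ and meridian $\mu$. Let $O$ be the orbifold with underlying space $S^3$ and cone angle $2\pi/n$ along $K$. Its group is
$$\Gamma=G(K)/\langle\!\langle\mu^n\rangle\!\rangle .$$
The $n$-fold cyclic branched cover $M$ of $K$ covers $O$, and defines a class $[M]\in H_3(\Gamma;\mathbf R)$.

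The *triangulation complexity* $\Delta(K)$ is the least number of tetrahedra in a triangulation of $S^3$ in which $K$ is a union of edges. Triangulations need not be simplicial.

**2.3 Definition.** Let $Z$ be a right $\Gamma$-set. A *simplicial cocycle* is a $\Gamma$-invariant function $V:Z^4\to\mathbf R$ such that
$$\sum_{i=0}^4(-1)^iV(a_0,\dots,\widehat{a_i},\dots,a_4)=0$$
and $V$ vanishes when two consecutive entries agree. It defines a class in $H^3(\Gamma;\mathbf R)$.

To evaluate this class on a closed oriented 3-manifold whose group maps to $\Gamma$, take an ordered triangulation, label the vertices of its universal cover equivariantly by points of $Z$, and sum $V$ with signs over the tetrahedra. By the usual prism argument, the result does not depend on the labels.

Suppose that $x_0\in Z$ has stabilizer $\langle\mu\rangle$. Put $X=x_0\Gamma$, and put $\mu_x=g^{-1}\mu g$ for $x=x_0g$. Then $x*y=x\mu_y$ makes $X$ a quandle.

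## 3 Representing the Class of a Seifert Solid

Fix $Z$, $X$ and $V$ as in 2.3, and a point $b\in Z$. The next lemma is [IK, Section 3], with the base point written last.

**3.1 Lemma.** *The function*
$$\theta_V(x,y,z)=\sum_{j,k\in\{0,1\}}(-1)^{j+k}\,V(x\mu_y^j\mu_z^k,\ y\mu_z^k,\ z,\ b)$$
*is a quandle 3-cocycle of $X$.*

*Proof.* For $J=(j_2,\dots,j_r)\in\{0,1\}^{r-1}$ put $x_i^J=x_i\mu_{x_{i+1}}^{j_{i+1}}\cdots\mu_{x_r}^{j_r}$. Define
$$\Phi(x_1,\dots,x_r)=\sum_J(-1)^{j_2+\dots+j_r}(x_1^J,\dots,x_r^J,b),$$
where tuples are taken modulo $\Gamma$. Consider its simplicial boundary, for $r\geq2$.

The faces omitting the first entry cancel in pairs that differ in $j_2$. The faces omitting $b$ cancel in pairs that differ in $j_r$, since these are translates under $\mu_{x_r}$. The faces omitting the $i$-th entry, $2\le i\le r$, add up to $-\Phi$ of the $i$-th term of the quandle boundary. Thus $\theta_V=V\circ\Phi$ vanishes on boundaries.

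If $x_i=x_{i+1}$, then $x_i^J=x_{i+1}^J$ for all $J$, so $\theta_V$ vanishes on degenerate triples. $\Box$

**3.2 Definition.** Let $F$ be a 2-knot with exterior $E\subset S^4$. A *marking* of $F$ is a homomorphism $\rho:\pi_1E\to\Gamma$ taking a meridian to $\mu$. It has *degree* $d\geq 0$ if some Seifert solid $S$, closed up by a ball to a manifold $\widehat S$, satisfies $\rho_*[\widehat S]=\pm d\,[M]$.

The stabilizer of a boundary component of the universal cover $\widetilde E$ is generated by a meridian. A marking therefore labels these components equivariantly by elements of $X$. Joining each sheet of a diagram to the base point at infinity by an upward ray gives a coloring by $X$.

**3.3 Example.** By Zeeman's theorem [Ze], $\tau^nK$ is fibered with fiber the punctured manifold $M$. Its group is the quotient of $G(K)$ in which $\mu^n$ is made central. The projection of this group to $\Gamma$ is a marking of degree one.

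**3.4 Theorem.** *For the coloring given by a marking of degree $d$,*
$$\sum\epsilon\,\theta_V(x,y,z)=\pm\, d\,\langle V,[M]\rangle .$$

*Proof.* Extend the labels on $\partial\widetilde E$ equivariantly to all points of $\widetilde E$. Applying $V$ to the labels of vertices gives a singular cocycle on $(E,\partial E)$, whose class does not depend on the extension. The group $H_3(E,\partial E)\cong\mathbf Z$ is generated by $S$. On this generator the cocycle has value $\pm d\,\langle V,[M]\rangle$, because the ball capping $\partial S$ can be labeled by a constant.

We compute the value again from a diagram. The left side of the formula is invariant under Roseman moves, so by [CS1] we may assume that there are no branch points. Push $F$ upward to infinity. This gives a map $F\times[0,\infty]\to S^4$, which meets $F$ in $F\times0$ and, transversely, in a link $L\subset F\times(0,\infty)$. The map is a 3-chain bounded by $F$. Its restriction to the exterior of $L$ therefore represents a generator of $H_3(E,\partial E)$. If $L$ is empty, both sides of the formula vanish.

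The projection of $L$ to $F$ is the lower decker diagram of [CKS, Section 4]. Its crossings are the triple points, with the same signs up to one overall sign. At a crossing, the under-arc and over-arc carry the colors of the middle and top sheets, and the regions carry the colors of the bottom sheet.

Use type II Reidemeister moves to make this diagram connected, with an over-crossing and an under-crossing on each component. These moves add only canceling terms. The exterior of $L$ in $F\times[0,\infty]$ now has the ideal triangulation of [We, Section 3], with one tetrahedron in each of the four corners at a crossing.

The vertices of such a tetrahedron lie on $F\times0$, the under-arc, the over-arc and $F\times\infty$. The gluings respect this order. Label the base point by $b$. The corner reached from the source region by crossing the under-arc $j$ times and the over-arc $k$ times has sign $\epsilon(-1)^{j+k}$ and labels
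$$(x\mu_y^j\mu_z^k,\ y\mu_z^k,\ z,\ b).$$
Summing $V$ over these tetrahedra gives $\sum\epsilon\,\theta_V(x,y,z)$. $\Box$

## 4 Cocycles from Helicity

From now on $n\ge7$.

**4.1 Definition.** Suppose first that $K$ is prime. Each JSJ piece of its exterior is a hyperbolic manifold, a torus knot exterior, a cable space, or a composing space. The piece adjacent to $K$ is not a composing space; see [Bu]. Cutting $O$ along the same tori gives the *pieces* of $O$. The one containing $K$ is the *outer piece*.

If the exterior is hyperbolic next to $K$, then $\mu^n$ has length at least $n>2\pi$ on a maximal cusp. The outer piece is then a hyperbolic orbifold, by the $2\pi$-theorem [BH] and the orbifold theorem [BLP]. Otherwise it is Seifert fibered, with base of type $(p,q,n)$ or $(p,n,\infty)$. These bases are hyperbolic because $n\ge7$. All the other Seifert pieces have hyperbolic bases as well.

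If $K=K_1\#\cdots\#K_s$ with prime summands, replace $O$ by the chain of the orbifolds of the $K_i$, joined at distinct points of their singular loci. The group is still $\Gamma$, and $[M]$ is the sum of the classes of the branched covers of the summands. Forms and integrals on $O$ are understood summand by summand.

The universal cover $Y$ of $O$ is a tree of spaces. Its vertex spaces $Y_v$ are the lifts of the open pieces, and its edges are the lifts of the tori and of the joining points. Each $Y_v$ maps equivariantly to a hyperbolic space $B_v$:

- for a hyperbolic piece, $Y_v=B_v=\mathbf H^3$;
- for a Seifert piece, $Y_v$ is a principal $\mathbf R$-bundle over $B_v=\mathbf H^2$.

Let $Z$ be the disjoint union of the $Y_v$, and let $x_0$ be a point on the axis of $\mu$.

**4.2 Definition.** Each edge at $v$ has a *gate*. For a torus this is the corresponding cusp point of $B_v$. For a joining point it is the image of that point in $B_v$. For $a\in Z$, let $a^v$ be the image of $a$ in $B_v$ if $a\in Y_v$, and otherwise the gate of the first edge leading from $v$ toward $a$.

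For $k=2,3$, write $\int_{[a_0,\dots,a_k]}$ for the sum over all $v$ of the integrals over the straight simplices with vertices $a_0^v,\dots,a_k^v$. At most one $v$ contributes. Indeed, three points can have distinct images only at their median in the tree.

A closed 2-form $\omega$ on $O$ is *admissible* if it vanishes near the JSJ tori and its lift to each $Y_v$ is pulled back from $B_v$. Let $\|\omega\|$ be its supremum norm on the spaces $B_v$. The real cohomology of each summand of $O$ is that of $S^3$. Hence $\omega=d\varphi$, and the *helicity*
$$\mathrm{Hel}(\omega)=\int_O\varphi\wedge\omega$$
does not depend on $\varphi$.

Fix $\omega$ and $\varphi$, and lift them to $Y$. Choose, equivariantly, disjoint horoballs at the cusp points on which $\omega$ vanishes. A lifted torus together with the preimages of its two horoballs is a *zone*. A lifted joining point is also a zone. Each zone is contractible, and $\varphi$ is closed on it. Put
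$$e(a_0,a_1,a_2)=\int_{[a_0,a_1,a_2]}\omega .$$
Hyperbolic triangles have area at most $\pi$, so $|e|\le\pi\|\omega\|$.

**4.3 Lemma.** *There is an antisymmetric $\Gamma$-invariant function $h:Z^2\to\mathbf R$ with the following properties.*

*(a) $h(a_0,a_1)+h(a_1,a_2)+h(a_2,a_0)=e(a_0,a_1,a_2)$.*

*(b) The function $f_a=h(a,\cdot)$ is smooth on each $Y_v$. The form $\varphi_a=\varphi-df_a$ is pulled back from $B_v$ and has norm at most $\|\omega\|$.*

*Proof.* Join $a$ to $a'$ by a path that follows the geodesic of the tree. In each $Y_v$ it projects into the geodesic from $a^v$ to $a'^v$, and it passes from one piece to the next inside the zone between them. Let $h(a,a')$ be the integral of $\varphi$ along this path. The choices do not matter, since $\omega$ vanishes on the zones and restricts to zero on the preimage of a geodesic, and these sets are simply connected.

For (a), choose the three paths so that they retrace one another away from the median piece and its zones. The remaining loop bounds a lift of the truncated straight triangle, together with disks in the zones. Stokes' theorem gives (a).

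For (b), the path can be chosen to depend smoothly on its endpoint, so $f_a$ is smooth. Take a path from $\zeta$ to $\zeta'$ in $Y_v$ that projects into a geodesic. The integral of $\varphi_a$ along it is
$$h(\zeta,\zeta')-h(a,\zeta')+h(a,\zeta)=e(a,\zeta,\zeta').$$
This depends only on the images of $\zeta$ and $\zeta'$ in $B_v$. The area of a hyperbolic triangle is at most the length of any side, so its absolute value is at most $\|\omega\|$ times the distance between these images. $\Box$

**4.4 Definition.** By 4.3(a),
$$f_{a_2}(\zeta)-f_{a_3}(\zeta)=h(a_2,a_3)+e(a_2,\zeta,a_3), \tag{2}$$
so this function descends to each $B_v$. Define
$$V_\omega(a_0,a_1,a_2,a_3)=\int_{[a_0,a_1,a_2,a_3]}\varphi_{a_3}\wedge\omega+\int_{[a_0,a_1,a_2]}(f_{a_2}-f_{a_3})\,\omega .$$

**4.5 Lemma.** *The function $V_\omega$ is a simplicial cocycle, and $\langle V_\omega,[M]\rangle=n\,\mathrm{Hel}(\omega)$.*

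*Proof.* It is invariant, and it vanishes when consecutive entries agree.

Suppose that a 1-form $\psi$ and functions $g_a$ satisfy $\psi=\varphi_a+dg_a$ and $g_a-g_{a'}=f_a-f_{a'}$. Put $\beta(a_0,a_1,a_2)=\int_{[a_0,a_1,a_2]}g_{a_2}\omega$. By Stokes' theorem, the coboundary of $\beta$ is
$$(\delta\beta)(a_0,\dots,a_3)=\int_{[a_0,\dots,a_3]}dg_{a_3}\wedge\omega+\int_{[a_0,a_1,a_2]}(f_{a_3}-f_{a_2})\,\omega .$$
Ideal vertices cause no difficulty, since $\omega$ vanishes near them. Hence
$$V_\omega(a_0,\dots,a_3)=\int_{[a_0,\dots,a_3]}\psi\wedge\omega-(\delta\beta)(a_0,\dots,a_3). \tag{3}$$

First apply (3) on the spaces $B_v$, with $\psi=\varphi_b$ and $g_a=f_a-f_b$. Both terms on the right satisfy the cocycle identity, so $V_\omega$ does too.

To evaluate $V_\omega$, we may treat the prime summands separately. Take a triangulation of $M$ with no vertex on the JSJ tori. Choose it so fine that every lifted simplex meeting a lifted torus lies in a zone. Label each lifted vertex by itself. Horoballs are convex, so $V_\omega$ vanishes on the simplices meeting the tori. The remaining simplices form a chain in each piece, with boundary in the zones.

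Straighten these chains. In a Seifert piece this is done as follows. Choose an invariant connection, and let $s_a$ be the section obtained by parallel transport of $a$ along geodesics. Over the point of the straight simplex with barycentric coordinates $(t_i)$, take the point $\sum t_is_{a_i}$. In every piece the straightening is equivariant, is compatible with faces, and preserves the contractible preimages of the horoballs. It therefore preserves the homology class of the chain relative to the zones.

Now apply (3) to the straightened simplices in $Y_v$, with $\psi=\varphi$ and $g_a=f_a$. This time $\beta$ is invariant, and it vanishes on faces in the zones. The terms $\delta\beta$ thus sum to zero. What remains is $\int_M\varphi\wedge\omega=n\,\mathrm{Hel}(\omega)$. $\Box$

**4.6 Theorem.** *Let the 2-knot $F$ have a marking of degree $d$. For every admissible form $\omega$, and every compact subset $N$ of the union of the hyperbolic pieces,*
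$$d\,n\,|\mathrm{Hel}(\omega)|\le44\,\|\omega\|^2\,t(F),\qquad d\,n\,\mathrm{vol}(N)\le5\,t(F).$$

*Proof.* By (2),
$$V_\omega(a_0,a_1,a_2,a_3)=e(a_0,a_1,a_2)\,h(a_2,a_3)+W(a_0,a_1,a_2,a_3),$$
where
$$W=\int_{[a_0,a_1,a_2,a_3]}\varphi_{a_3}\wedge\omega+\int_{[a_0,a_1,a_2]}e(a_2,\cdot,a_3)\,\omega .$$
A hyperbolic tetrahedron has volume at most $v_3<1.02$. Therefore
$$|W|\le(v_3+\pi^2)\|\omega\|^2\le 11\|\omega\|^2 .$$

The function $h$ need not be bounded. However, $\mu_z$ fixes $z$, so
$$e(x\mu_y^j\mu_z,\ y\mu_z,\ z)\,h(z,b)=e(x\mu_y^j,\ y,\ z)\,h(z,b).$$
The terms containing $h$ thus cancel in $\theta_{V_\omega}$, and $|\theta_{V_\omega}|\le44\|\omega\|^2$. The first inequality follows from (1), Theorem 3.4 and Lemma 4.5.

For the second, take a function $\chi$ with values in $[0,1]$ that is compactly supported in the hyperbolic pieces and equals 1 on $N$. The simplicial cocycle $\int_{[a_0,\dots,a_3]}\chi\,d\mathrm{vol}$ is bounded by $v_3$. The straightening argument of 4.5 shows that its value on $[M]$ is $n\int_O\chi\,d\mathrm{vol}$. Apply (1) and Theorem 3.4 again. $\Box$

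## 5 Helicity and Triangulations

Let $T$ be a torus embedded in $S^3\setminus K$. The kernels of the maps from $H_1(T)$ to the homology of its two sides in $S^3$ are generated by slopes $m$ and $l$, which form a basis. When $K$ is composite, $T$ is taken in one summand.

**5.1 Lemma.** *Let $\gamma$ be a closed 1-form on $T$, pulled back to a collar. Let $u$ increase from 0 to 1 across the collar and be constant near its ends. With suitable orientations of $m$ and $l$, independent of $\gamma$,*
$$\mathrm{Hel}(du\wedge\gamma)=\gamma(m)\,\gamma(l).$$

*Proof.* Write $\gamma=\gamma_1-\gamma_0$ with closed forms $\gamma_i$ satisfying $\gamma_0(m)=0$ and $\gamma_1(l)=0$. Each $\gamma_i$ extends to a closed form on one side of the collar, and we may assume that this is the side where $u=i$.

Then $\varphi=(1-u)\gamma_0+u\gamma_1$ is a global primitive of $du\wedge\gamma$, and
$$\varphi\wedge du\wedge\gamma=-du\wedge\gamma_0\wedge\gamma_1 .$$
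The integral is $\pm\gamma(m)\gamma(l)$, with a sign depending only on orientations. $\Box$

**5.2 Definition.** Let $\kappa>0$ be a Margulis constant for $\mathbf H^2$ and $\mathbf H^3$, valid for groups with torsion. On a hyperbolic piece, let $r$ be the least displacement of a lifted point by a nontrivial deck transformation. This function is 2-Lipschitz.

The components of $\{r<\kappa\}$ are cusps and tubes about closed geodesics. In the outer piece, $K$ is one of these geodesics. Torsion produces no other components, for the following reasons. Point stabilizers are cyclic, and cusp groups are torsion-free. A meridian moves a point no farther than its nontrivial powers do. Finally, a rotation of order greater than two preserves no geodesic except its axis.

Delete those components of $\{r<3\kappa/4\}$ on which $r$ takes a value less than $\kappa/2$. What remains is the *thick part* of the piece, a compact manifold on which $r\ge\kappa/2$. The deleted tubes have radius at least $\kappa/8$. The boundary tori are flat, and have disjoint collars of width $\kappa/9$ in the thick part. Every essential loop on them has length $\gtrsim1$.

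Assign *weights* as follows.

- A boundary torus of a thick part has weight $|m|\,|l|$, the product of the two flat lengths.
- A Seifert piece arising from the $(p,q)$-torus knot or from a $(p,q)$-cable, with $p\ge2$, has weight $p|q|$.

Let $w$ be the sum of all weights, and let $N$ be the union of the thick parts.

**5.3 Lemma.** *There is an admissible form $\omega$ with $\|\omega\|\lesssim1$ and $|\mathrm{Hel}(\omega)|\ge w/2$.*

*Proof.* On a boundary torus of $N$, take a parallel 1-form $\gamma$ of norm one. The form $du\wedge\gamma$ on the collar can be chosen with norm $\lesssim1$. By Lemma 5.1, its helicity has maximum and minimum
$$\tfrac12\big(\langle m,l\rangle+|m||l|\big)\ge0,\qquad \tfrac12\big(\langle m,l\rangle-|m||l|\big)\le0$$
as $\gamma$ varies. Their difference is the weight of the torus.

The base of a weighted Seifert piece has a cusp, or a cone point of order $n$, on the side facing $K$. Its Margulis neighborhood contains an annulus of width and circumference $\gtrsim1$. This annulus supports a form $du\wedge\gamma$ of norm $\lesssim1$ in which $\gamma$ has period one. Pull it back to the piece. On the corresponding torus the fiber has slope $l\pm pq\,m$, and $\gamma$ vanishes on the fiber. Hence $|\gamma(m)|=1$ and $|\gamma(l)|=p|q|$, and the helicity is $\pm pq$.

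Collect these forms into two families. The first contains the maximizers and the Seifert forms of positive helicity. The second contains the minimizers and the other Seifert forms. The sums of the helicities over the two families differ by $w$. So one family $\{\omega_i\}$ has $\left|\sum_i\mathrm{Hel}(\omega_i)\right|\ge w/2$.

The $\omega_i$ have disjoint supports, so every sum $\sum\pm\omega_i$ has norm $\lesssim1$. Helicity is a quadratic form, and its average over all these sums is $\sum\mathrm{Hel}(\omega_i)$. One of the sums is the required form. $\Box$

**5.4 Lemma.** $\Delta(K)\lesssim\mathrm{vol}(N)+w$.

*Proof.* Call a triangulation of a torus *standard* if it is a square with sides $m$ and $l$, cut by a diagonal.

We first describe how to standardize a boundary torus $T$ with $A$ triangles. Suppose that $m$ and $l$ are simple curves that meet once and cross the edges $L$ times. Attach $T\times[0,2]$. Over $[0,1]$ use the prisms on the given triangles. Over $[1,2]$ use the single prism on the square $T\setminus(m\cup l)$. Subdivide $T\times1$ by both graphs, triangulate the faces, and cone off the 3-cells. This uses $\lesssim A+L$ tetrahedra and makes the new boundary standard.

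*Thick parts.* Their curvature, injectivity radius, boundary curvature and collar width are controlled by $\kappa$ alone. The net construction of Jørgensen and Thurston therefore triangulates $N$ with $\lesssim\mathrm{vol}(N)$ tetrahedra, uniformly bi-Lipschitz to a regular one; see [KR, Br].

On each boundary torus, the total length of the edges is $\lesssim$ the area. Averaging over translates, we find geodesics representing $m$ and $l$ that cross the edges $\lesssim|m|+|l|\lesssim|m||l|$ times. Standardizing all these tori costs $\lesssim\mathrm{vol}(N)+w$ tetrahedra.

*Seifert pieces.* With the neighborhood of $K$ removed, each is the exterior of one of three links: a $(p,q)$-torus knot, such a knot together with its braid axis, or an unknot with $k$ parallel meridians. On each boundary torus, $m$ and $l$ are the meridian and preferred longitude of the link component, in some order [Bu].

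These links have connected diagrams with $\lesssim p|q|$, $\lesssim p|q|$ and $\lesssim k$ crossings. A connected diagram with $c$ crossings gives a triangulation of the exterior with $\lesssim c$ tetrahedra, in which the meridians and preferred longitudes have total length $\lesssim c$. We standardize these boundaries too.

*Gluing.* Standard tori can be glued, with one tetrahedron inserted if the diagonals differ. Fill each deleted tube, and the neighborhood of $K$, with a fixed triangulated solid torus whose core is a union of edges. If $K$ is composite, join the exteriors of its prime summands by one more composing space before filling in $K$.

It remains to count the composing spaces. Each of their $k$ inner boundary tori is attached to a different non-composing piece. Every non-composing piece contributes $\gtrsim1$ to $\mathrm{vol}(N)+w$. So the sum of all the numbers $k$ is $\lesssim\mathrm{vol}(N)+w$, and the lemma follows. $\Box$

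## 6 Triple Points of Twist-Spun Knots

**6.1 Theorem.** *There is a constant $\delta>0$ with the following property. Let $K$ be a nontrivial knot and let $n\ge7$. If a 2-knot $F$ has a marking of degree $d$ in $G(K)/\langle\!\langle\mu^n\rangle\!\rangle$, then*
$$t(F)\ge\delta\,d\,n\,\Delta(K).$$
*In particular,*
$$\delta\,n\,\Delta(K)\le t(\tau^nK)\le2n\,c(K).$$

*Proof.* Theorem 4.6 and Lemma 5.3 give $d\,n\,(\mathrm{vol}(N)+w)\lesssim t(F)$. Now apply Lemma 5.4. For $\tau^nK$, use Example 3.3.

For the upper bound, one twist is performed by sliding the knotted arc through a curl. The arc passes once over and once under a strand, which takes $2c(K)$ Reidemeister moves of type III. Repeating this $n$ times gives a diagram of $\tau^nK$ with one triple point for each such move; compare [Sa1]. $\Box$

**6.2 Remark.** The lower bound uses only the homology class of the colored diagram. It therefore holds for the number of crossings of every shadow colored abstract diagram, in the sense of [CKS], that represents this class. It also survives connected sum with any oriented surface-knot, colored by a constant. In particular, it survives the addition of trivial handles.

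**6.3 Corollary.** *For two-bridge knots $K$ and $n\ge7$,*
$$n\,c(K)\lesssim t(\tau^nK)\le2n\,c(K).$$

*Proof.* Let $K$ correspond to $p/q=[a_0,\dots,a_k]$, with all $a_i>0$, so that $c(K)=\sum a_i$. Lackenby and Purcell [LP] proved that every triangulation of the lens space $L(p,q)$ has $\gtrsim\sum a_i$ tetrahedra. This lens space is the double branched cover of $K$, so it has a triangulation with $2\Delta(K)$ tetrahedra. Hence $c(K)\lesssim\Delta(K)$. $\Box$

**6.4 Example.** The twist knots have genus one and bounded volume. Nevertheless, the triple point numbers of their $n$-twist spins, for $n\ge 7$, are comparable to $n$ times their crossing numbers. The growth is detected by the helicity of a form supported near the boundary of a Margulis tube.

**6.5 Corollary.** *For each $C$, only finitely many knots $K$ satisfy $t(\tau^nK)\le Cn$ for some $n\ge7$. Only finitely many pairs $(K,n)$, with $K$ nontrivial and $n\ge7$, satisfy $t(\tau^nK)\le C$.*

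*Proof.* There are only finitely many triangulations with a bounded number of tetrahedra. $\Box$

**6.6 Corollary.** *Let $J$ and $K$ be nontrivial classical knots. Suppose that a homomorphism $G(J)\to G(K)$ takes the meridian to the meridian, and the longitude to the $d$-th power of the longitude. Then*
$$|d|\,\Delta(K)\lesssim c(J).$$
*If $K$ is a two-bridge knot, then $|d|\,c(K)\lesssim c(J)$.*

*Proof.* Assume $d\ne0$. Knot exteriors are aspherical, so the homomorphism is induced by a proper map of degree $\pm d$ that preserves meridians. This map lifts and extends to a map of the same degree between the 7-fold cyclic branched covers.

By Example 3.3, the knot $\tau^7J$ thus has a marking of degree $|d|$ in $G(K)/\langle\!\langle\mu^7\rangle\!\rangle$. Theorem 6.1 gives
$$7\delta\,|d|\,\Delta(K)\le t(\tau^7J)\le14\,c(J).$$
The last statement follows from the proof of Corollary 6.3. $\Box$

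**6.7 Remark.** The hypothesis $n\ge7$ was needed to make the outer piece, or its base, hyperbolic. Some hypothesis is necessary for this method: for the trefoil with $n\le5$, the group $\Gamma$ is finite and has no real cohomology in degree three. The constant $\delta$ has not been made explicit, and no exact triple point numbers are determined here.

**6.8 Question.** Is $n\,c(K)\lesssim t(\tau^nK)$ for all knots $K$ and all $n\ge7$?

## References

[AL] I. Agol and Y. Liu, Presentation length and Simon's conjecture, *J. Amer. Math. Soc.* 25 (2012).

[Ar] V. I. Arnold, The asymptotic Hopf invariant and its applications, *Selecta Math. Soviet.* 5 (1986).

[BG] J. Barge and É. Ghys, Surfaces et cohomologie bornée, *Invent. Math.* 92 (1988).

[BH] S. Bleiler and C. Hodgson, Spherical space forms and Dehn filling, *Topology* 35 (1996).

[BLP] M. Boileau, B. Leeb and J. Porti, Geometrization of 3-dimensional orbifolds, *Ann. of Math.* 162 (2005).

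[Br] W. Breslin, Thick triangulations of hyperbolic $n$-manifolds, *Pacific J. Math.* 241 (2009).

[BrG] R. Brooks and W. Goldman, Volumes in Seifert space, *Duke Math. J.* 51 (1984).

[B+] M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, Isometric embeddings in bounded cohomology, *J. Topol. Anal.* 6 (2014).

[Bu] R. Budney, JSJ-decompositions of knot and link complements in $S^3$, *Enseign. Math.* 52 (2006).

[CJKLS] J. S. Carter, D. Jelsovsky, S. Kamada, L. Langford and M. Saito, Quandle cohomology and state-sum invariants of knotted curves and surfaces, *Trans. Amer. Math. Soc.* 355 (2003).

[CKS] J. S. Carter, S. Kamada and M. Saito, Geometric interpretations of quandle homology, *J. Knot Theory Ramifications* 10 (2001).

[CS1] J. S. Carter and M. Saito, Canceling branch points on projections of surfaces in 4-space, *Proc. Amer. Math. Soc.* 116 (1992).

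[CS2] J. S. Carter and M. Saito, Generalizations of quandle cocycle invariants and Alexander modules from quandle modules, arXiv:math/0401183.

[FH] M. Freedman and Z.-X. He, Divergence-free fields: energy and asymptotic crossing number, *Ann. of Math.* 134 (1991).

[In] A. Inoue, The lengths of 3-cocycles of the 7-dihedral and the octahedral quandles, arXiv:2508.14612.

[IK] A. Inoue and Y. Kabaya, Quandle homology and complex volume, *Geom. Dedicata* 171 (2014).

[Ka] S. Kamada, 2-dimensional braids and chart descriptions, in *Topics in Knot Theory*, Kluwer, 1993.

[Ke] J. Kędra, On the geometry and bounded cohomology of racks and quandles, arXiv:2302.02760.

[KR] T. Kobayashi and Y. Rieck, A linear bound on the tetrahedral number of manifolds of bounded volume (after Jørgensen and Thurston), *Contemp. Math.* 560 (2011).

[LP] M. Lackenby and J. Purcell, The triangulation complexity of elliptic and sol 3-manifolds, *Math. Ann.* 390 (2024).

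[Ma] D. Marasco, Cup product in bounded cohomology of negatively curved manifolds, *Proc. Amer. Math. Soc.* 151 (2023).

[Sa1] S. Satoh, Surface diagrams of twist-spun 2-knots, *J. Knot Theory Ramifications* 11 (2002).

[Sa2] S. Satoh, The length of a 3-cocycle of the 5-dihedral quandle, *Algebr. Geom. Topol.* 16 (2016).

[SS1] S. Satoh and A. Shima, The 2-twist-spun trefoil has the triple point number four, *Trans. Amer. Math. Soc.* 356 (2004).

[SS2] S. Satoh and A. Shima, Triple point numbers and quandle cocycle invariants of knotted surfaces in 4-space, *New Zealand J. Math.* 34 (2005).

[We] J. Weeks, Computation of hyperbolic structures in knot theory, in *Handbook of Knot Theory*, Elsevier, 2005.

[Ze] E. C. Zeeman, Twisting spun knots, *Trans. Amer. Math. Soc.* 115 (1965).
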